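\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\textup{OPT}}
\newcommand{\POST}{\textup{POST}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Disjoint Approximations for the Asymmetric A Priori Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the asymmetric a priori traveling salesman problem, we fix a tour through $n$ vertices with asymmetric distances. Each vertex then becomes active independently with a known probability, and we pay for the tour shortcut to the active vertices. Christalla, Puhlmann and Traub~\cite{CPT} recently gave a polylogarithmic approximation in quasi-polynomial time and an $O(\sqrt n)$-approximation in polynomial time. They also placed the adaptivity gap between $\widetilde\Omega(n^{1/4})$ and $O(\sqrt n)$.

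We show that quasi-polynomial time is unnecessary: for every fixed $\eps>0$, there is a randomized polynomial-time $O(\log^{5+\eps}n)$-approximation. We also show that the adaptivity gap is $\widetilde\Theta(n^{1/3})$. Both upper bounds have a step that resembles an idea that Ezra et al.~\cite{ELPRU} introduced for joint replenishment, which is to dominate a complicated set function by a \emph{disjoint} one that charges the parts of a fixed partition separately. Our main technical contribution is a polynomial-time search for a single cheap part.
\end{abstract}

\section{Introduction}

A courier often keeps the same route every day and skips the customers who need no visit. The \emph{a priori} traveling salesman problem (TSP), introduced by Jaillet~\cite{Jai}, asks for the route of least expected length when customers need visits independently at random. There are two basic questions about it. How well can the best route be approximated efficiently? And how much does a fixed route lose against a courier who reoptimizes every day? The worst case of the latter ratio is the \emph{adaptivity gap}.

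For symmetric distances, both answers are constants. This was shown by Shmoys and Talwar~\cite{ST} and Garg et al.~\cite{GGLS}; see~\cite{BNPV} for better constants. These algorithms build a tour on a sample and attach every other vertex to a nearby sampled vertex. With asymmetric distances the method fails, because a vertex that is cheap to reach can be expensive to return from.

Much less is known in the asymmetric case, even though the ordinary asymmetric TSP has a constant-factor approximation~\cite{STV}. To our knowledge, the best results are those of Christalla, Puhlmann and Traub~\cite{CPT}. They proved that the adaptivity gap is $\widetilde\Omega(n^{1/4})$ and $O(\sqrt n)$, and that the upper bound can be attained in polynomial time. Their main theorem is a polylogarithmic approximation in \emph{quasi-polynomial} time. This leaves open whether such a ratio is possible in polynomial time, and what the exponent of the adaptivity gap is.

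\subsection{Our Results}

We answer both questions with one framework. We describe the framework first and then state the results.

\subsubsection{General Framework for Asymmetric A Priori TSP}

\paragraph{Asymmetric A Priori TSP.}
The input is a set $V$ of $n\ge2$ vertices, probabilities $p_v\in[0,1]$, and distances $c:V\times V\to\mathbb R_{\ge0}$ with $c(v,v)=0$ and $c(u,w)\le c(u,v)+c(v,w)$. The \emph{active set} $A$ contains each vertex $v$ independently with probability $p_v$. A \emph{tour} $T$ is a cyclic order of the vertices. We write $T(A)$ for the length of the cycle that visits $A$ in this order, with $T(A)=0$ if $|A|\le1$. Define
\[
 f(A)=\min_T T(A),\qquad \OPT=\min_T\E[T(A)],\qquad \POST=\E[f(A)].
\]
Clearly $\POST\le\OPT$. The adaptivity gap is the supremum of $\OPT/\POST$ over instances with $n$ vertices and $\POST>0$.

\paragraph{Disjoint functions.}
Ezra, Leonardi, Paw{\l}owski, Russo and Umboh~\cite{ELPRU} dominate a subadditive service cost by a function that charges separately for each part of a fixed partition. Their online problem then splits into independent problems, one per part, and it only remains to choose the partition. Our bound on the cost of a tour has a similar form, with two differences. A part is charged for its active \emph{pairs}, and a constant term pays for travel between parts.

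A \emph{block} is a nonempty sequence $B=(u_1,\dots,u_m)$ of distinct vertices. Its \emph{pair cost} is
\[
 \Gamma(B)=\sum_{i<j}c(u_i,u_j).
\]
A \emph{block arc} $(a,B,b)$ is an arc from $a$ to $b$ of length $\max_{u\in B}c(a,u)+\max_{u\in B}c(u,b)$. An \emph{ordinary arc} $(a,b)$ has length $c(a,b)$. A \emph{plan} $P$ for $U\subseteq V$ is a closed walk of ordinary arcs and block arcs whose blocks partition $U$. The \emph{disjoint function} of $P$ is
\[
 g_P(A)=\len(P)+\sum_{B\text{ a block of }P}\Gamma(B\cap A),
\]
where $B\cap A$ inherits the order of $B$ and $\Gamma(\emptyset)=0$.

\begin{lemma}[Reduction Lemma]\label{lem:reduction}
From a plan $P$ for $U$, one can efficiently compute a tour $T$ on $U$ with $T(A)\le g_P(A)$ for all $A\subseteq U$. In particular, if $p_v\le 1/k$ for all $v\in U$, then the expected cost of $T$ is at most $\len(P)+k^{-2}\sum_B\Gamma(B)$.
\end{lemma}

\subsubsection{Approximation Algorithm and Adaptivity Gap}

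\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a randomized polynomial-time algorithm for Asymmetric A Priori TSP that, with probability at least $1/2$, returns a tour of expected cost $O(\log^{5+\eps}n)\cdot\OPT$.
\end{theorem}

The expected cost of a given tour can be computed in polynomial time, so repetition increases the success probability.

We build the partition greedily. The difficult step is to find one large block of small pair cost. A dynamic program can certify the distances inside a block by routing through intermediate vertices, which we call \emph{hubs}, at logarithmically many scales. Remembering all these hubs takes $O(\log^2n)$ bits, and this leads to quasi-polynomial time. We show that $O(\log n)$ bits suffice. If many of the remaining candidate vertices can serve as a hub, then one of them comes early in a random permutation and has a short description. If few can, then hubs at a slightly finer scale eliminate most of the candidates. The candidate set can shrink by a factor of at most $n$ in total, so the description lengths telescope.

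\begin{theorem}\label{thm:gap}
The adaptivity gap of Asymmetric A Priori TSP is $O(n^{1/3}\log^{2/3}n)$ and $\Omega((n/\log n)^{1/3})$.
\end{theorem}

For the upper bound, the plan goes several times around an optimal tour of one sample. More rounds make the walk longer and the blocks smaller, and we balance these two effects. The lower bound comes from a layered instance with distances in $\{0,1\}$.

\subsubsection{Running Time and Relation to Earlier Techniques}

The algorithm of Theorem~\ref{thm:main} runs in time $n^{2^{O(1/\eps)}}$. The exponent is large, and we have not optimized it.

From~\cite{ELPRU} we take the term ``disjoint function'' and the presentation through a Reduction Lemma. Our probability classes resemble their scheme of grouping elements by powers of two and cutting each group into parts of similar size and a leftover part. Four ingredients originate in~\cite{CPT}: measuring a tour by the distances between nearby positions, ordering the vertices by directed low-diameter decompositions, passing to a covering problem, and solving the covering step by a dynamic program over logarithmically many intermediate vertices. The compression of that dynamic program is new, as are both bounds of Theorem~\ref{thm:gap}.

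We prove everything that we need, apart from textbook facts and two classical polynomial-time algorithms. One finds a cycle of minimum mean weight in a digraph~\cite{Karp}. The other finds, for $U\subseteq V$, a tour $T$ with $T(U)=O(\log n)\cdot f(U)$~\cite{FGM}.

\subsection{Future Directions}

We do not know whether the problem has a constant-factor approximation. It would also be useful to find a deterministic algorithm, or one with a modest running time. Finally, the two bounds of Theorem~\ref{thm:gap} differ by a factor of $\log n$.

\subsection{Further Related Work}

\paragraph{Universal optimization.}
Jia et al.~\cite{JLNRS} studied tours, Steiner trees and set covers that must be good for every subset of the input. Their greedy set cover algorithm supplies the partition for general subadditive functions in~\cite{ELPRU}. Every symmetric metric has a tour that is within $O(\log^2n)$ of optimal on all subsets~\cite{GHR}, and a random tour that is within $O(\log n)$ in expectation on each subset~\cite{SS}.

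\paragraph{Stochastic covering.}
Grandoni et al.~\cite{GGLMSS} studied universal set cover for random demands. They use a union bound to show that if a sample has a cheap cover, then so does much of the universe. Section~\ref{sec:gapupper} uses a capacitated form of this argument.

\section{Asymmetric A Priori TSP}

In this section we prove the Reduction Lemma and collect three estimates. Logarithms are to base $2$, and $H_n$ is the $n$th harmonic number. By the triangle inequality, $T(A)$ and $f(A)$ are monotone in $A$. Hence deleting vertices or lowering probabilities cannot increase $\E[T(A)]$, $\OPT$ or $\POST$.

\subsection{Reduction Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $T$ list the blocks in the order of the walk. Given $A$, replace each block arc $(a,B,b)$ by the path from $a$ through $B\cap A$ to $b$. This path exceeds the length of the arc by at most $\Gamma(B\cap A)$. We obtain a closed walk of length at most $g_P(A)$ that contains the vertices of $A$, in the order of $T$, as a subsequence. Shortcutting gives $T(A)\le g_P(A)$. For the last claim, note that two distinct vertices are both active with probability at most $k^{-2}$.
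\end{proof}

\subsection{Probability Classes and Loads}

\begin{lemma}\label{lem:concat}
Let $U_1,\dots,U_q$ partition $V$, and let $T_i$ be a tour on $U_i$. Cut these tours open and concatenate them into a tour $T$. Then $T(A)\le\sum_iT_i(A\cap U_i)+q\,f(A)$ for every $A$.
\end{lemma}

\begin{proof}
All but at most $q$ arcs of the shortcut of $T$ belong to shortcuts of the tours $T_i$. Each remaining arc joins two vertices of $A$, so it has length at most $f(A)$.
\end{proof}

\begin{lemma}\label{lem:small}
If $\mu\ge1$ and $\sum_{v\in U}p_v\le\mu$, then every tour on $U$ has expected cost at most $8\mu^2\,\POST$.
\end{lemma}

\begin{proof}
The expected cost is at most $\sum_{\{u,v\}\subseteq U}p_up_v\,(c(u,v)+c(v,u))$. Now delete $V\setminus U$ and divide all probabilities by $2\mu$. They sum to at most $1/2$, so $A=\{u,v\}$ with probability at least $p_up_v/(8\mu^2)$. In that event $f(A)=c(u,v)+c(v,u)$.
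\end{proof}

For each power of two $k$ with $1\le k\le n$, define the \emph{class}
\[
 U_k=\{v: 1/(2k)<p_v\le 1/k\}.
\]
The vertices in no class have total probability at most $1$. By the last two lemmas, we can treat the classes separately at an additional cost of $O(\log n)\cdot\POST$.

\begin{lemma}\label{lem:load}
Let $T=(v_0,\dots,v_{N-1})$ be a tour on $N>k$ vertices, each of probability at least $1/(2k)$. With indices modulo $N$, define
\[
 \load(v_i)=\sum_{j=1}^k\bigl(c(v_{i-j},v_i)+c(v_i,v_{i+j})\bigr).
\]
Then
\begin{enumerate}
\item[(a)] $\sum_i\load(v_i)\le16k^2\,\E[T(A)]$;
\item[(b)] $c(v_i,v_{i+j})\le(\load(v_i)+\load(v_{i+j}))/j$ for $1\le j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lower all probabilities to $1/(2k)$. For $j\le k$, the shortcut tour then uses the arc $(v_i,v_{i+j})$ with probability $(2k)^{-2}(1-\frac1{2k})^{j-1}\ge1/(8k^2)$. Each such arc occurs in two loads, which gives (a). For (b), sum the inequality $c(v_i,v_{i+j})\le c(v_i,v_{i+x})+c(v_{i+x},v_{i+j})$ over $x=1,\dots,j$.
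\end{proof}

\section{Block Search}\label{sec:block}

In this section we show how to find a large block of small pair cost inside a given set $S\subseteq V$. We assume that distances between distinct vertices lie in $[1,2n^3]$. Section~\ref{sec:partition} justifies this assumption.

\subsection{Notation and Algorithm Overview}

A block $(z_0,\dots,z_{m-1})$ is \emph{$\rho$-regular} if
\[
 c(z_i,z_j)\le\frac{\rho}{j-i}\qquad\text{for all }i<j.
\]
Such a block has pair cost at most $\rho mH_m$. Conversely, we will see that every block of small pair cost contains a large regular block.

We first draw a linear order $\prec$ on $S$ and restrict the search to increasing blocks. This prevents the dynamic program from using a vertex twice. We then search for a regular increasing block by a longest-path computation. The order is built by directed ball carving in the style of~\cite{BNW}, with the random permutation analysis of~\cite{CKR}.

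\begin{lemma}\label{lem:order}
One can efficiently sample a linear order $\prec$ on $S$ such that, for all distinct $u,v\in S$, the expected distance from the earlier of the two vertices to the later is $O(\log^2n)\cdot c(u,v)$.
\end{lemma}

\begin{proof}
We order a set $W$ with $|W|\ge2$ recursively. Let $\Delta$ be the largest distance within $W$. The out-ball and in-ball of radius $r$ around $x$ are $\{y\in W:c(x,y)\le r\}$ and $\{y\in W:c(y,x)\le r\}$. Call $x\in W$ \emph{light} if one of its two balls of radius $\Delta/4$ has at most $|W|/2$ vertices, and fix such a direction for $x$.

Draw $r$ uniformly from $[0,\Delta/4]$ and process the light vertices in a uniformly random order. Each of them removes the remaining vertices in its ball of radius $r$. A piece removed by an in-ball is placed before all vertices that still remain, and a piece removed by an out-ball is placed after them. Recurse on every piece and on the final remainder.

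Every piece has at most $|W|/2$ vertices. If $x$ and $y$ lie in the remainder, then neither is light. The out-ball of $x$ and the in-ball of $y$ of radius $\Delta/4$ therefore meet, so $c(x,y)\le\Delta/2$. Thus each recursive call halves $|W|$ or $\Delta$, and the depth is $O(\log n)$.

Consider a call with $u,v\in W$. For a light vertex $x$, let $t_x$ be the least radius at which its ball meets $\{u,v\}$. The call separates the pair and puts $v$ first only if the first ball to meet the pair is an out-ball containing just $u$ or an in-ball containing just $v$. If this ball belongs to $x$, the triangle inequality gives $t_x\le r<t_x+c(u,v)$. Moreover, $x$ is processed first among the light vertices $y$ with $t_y\le t_x$. For the $j$th light vertex in increasing order of $t_x$, both events happen with probability at most $4c(u,v)/(j\Delta)$. Since $c(v,u)\le\Delta$, the call contributes at most $4H_n\,c(u,v)$ to the expectation. Sum over the depth, and add $c(u,v)$ for the case $u\prec v$.
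\end{proof}

\subsection{Regular Block Search Algorithm}

The input now consists of $S$, a linear order $\prec$, a number $\rho>0$, and a power of eight $m\le n$. Put $K=2^{\lceil6/\eps\rceil}$. Let $q$ be the least positive integer with $K^{q-1}\ge\log n$, and put $\Lambda=8^q$. Then
\[
 \Lambda^2=O(\log^{\eps}n).
\]

\paragraph{Schedules.}
A \emph{schedule} is a sequence $m=M_0>M_1>\dots>M_h$ in which every ratio $M_{\ell-1}/M_\ell$ lies in $\{8,8^2,\dots,8^q\}$ and $M_h$ is the first term below $8\Lambda$. We have $h\le\log_8n$. A schedule is a set of powers of eight, so there are at most $n$ schedules. For $\ell\ge1$, define
\[
 \theta_\ell=4\Lambda^2\rho\, M_\ell/M_{\ell-1}^2 .
\]

The \emph{level-$\ell$ intervals} are obtained by cutting the index set $\{0,\dots,m-1\}$ into consecutive intervals of length $M_\ell$. Let $J_\ell(i)$ be the one that contains $i$. For an interval $J$ of level $\ell\ge1$, let $J^-$ and $J^+$ be its left and right neighbors on that level. Let $\hat J$ be its parent, that is, the level-$(\ell-1)$ interval containing it.

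\paragraph{Hubs and candidates.}
Suppose that intervals $J$ of positive level are given \emph{hubs} $w(J)\in S$. The \emph{candidate set} of the level-$0$ interval is $S$. The candidate set of an interval $J$ of level $\ell\ge1$ is
\begin{equation}\label{eq:cand}
 S(J)=\{v\in S(\hat J):\ c(w(J^-),v)\le2\theta_\ell,\ \ c(v,w(J^+))\le2\theta_\ell\}.
\end{equation}
A condition is omitted when the neighbor does not exist.

\paragraph{Labels.}
Fix a permutation $\pi_\ell$ of $S$ for each level $\ell\ge1$. An index $i$ \emph{sees} the level-$\ell$ intervals that are at most two places from $J_\ell(i)$, for $1\le\ell\le h$. A \emph{label} for $i$ assigns a positive integer, called a \emph{rank}, to every interval that $i$ sees. Rank $j$ for a level-$\ell$ interval $J$ means that $w(J)$ is the $j$th element of $S(\hat J)$ in the order $\pi_\ell$.

A label can be decoded level by level. Suppose that we know the candidate sets of $J_{\ell-1}(i)$ and its neighbors. These intervals include the parents of all level-$\ell$ intervals seen by $i$, so we can decode the hubs of the latter. Then \eqref{eq:cand} gives the candidate sets of $J_\ell(i)$ and its neighbors. We discard the label if some rank exceeds the size of the relevant set. A label is \emph{short} if the product of its ranks is at most $n^{100K}$.

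\paragraph{The search graph.}
The nodes are the triples $(i,u,\sigma)$, where $\sigma$ is a short label for $i$ and $u$ belongs to the set $S(J_h(i))$ decoded from $\sigma$. There is an arc from $(i,u,\sigma)$ to $(i',u',\sigma')$ if
\begin{enumerate}
\item[(i)] $i<i'$, $u\prec u'$ and $c(u,u')\le\rho$;
\item[(ii)] the two labels give the same hub to every interval seen by both $i$ and $i'$;
\item[(iii)] $c(w(J),w(J'))\le3\theta_\ell$ whenever $J$ and $J'$ are level-$\ell$ intervals, each seen by $i$ or $i'$, and $J$ is to the left of $J'$.
\end{enumerate}

\begin{algorithm}[htbp]
\caption{Regular Block Search}\label{alg:search}
\begin{algorithmic}[1]
\STATE draw independent uniform permutations $\pi_\ell$ of $S$ for $1\le\ell\le\log_8m$
\FOR{every schedule}
\STATE build the search graph and find a path in it with the most nodes
\ENDFOR
\STATE \textbf{return} the vertices $u$ along the longest path found
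\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:time}
Algorithm~\ref{alg:search} runs in time $n^{O(K)}$.
\end{proposition}

\begin{proof}
A label has at most $5h$ ranks. The number of sequences of $t$ positive integers with product at most $Q$ is at most $Q^2(\sum_{j\ge1}j^{-2})^t\le Q^22^t$. Hence each index has at most $n^{200K}2^{5h}\le n^{200K+2}$ short labels. The search graph thus has size $n^{O(K)}$, and it is acyclic by (i).
\end{proof}

\begin{proposition}\label{prop:sound}
The vertices along any path of a search graph form a $256\Lambda^2\rho$-regular block with at most $m$ vertices.
\end{proposition}

\begin{proof}
By (i), the vertices are distinct and there are at most $m$ of them. Assume that the path has at least two nodes. Call an interval \emph{visible} if some index on the path sees it. The nodes that see a given interval are consecutive on the path, so by (ii) every visible interval has a well-defined hub.

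Take visible level-$\ell$ intervals $J$ and $J'$, with $J$ to the left of $J'$ and no visible level-$\ell$ interval between them. Then $J'$ is seen by the last node that sees $J$ or by the next node. Hence $c(w(J),w(J'))\le3\theta_\ell$ by (iii).

Consider two nodes with indices $i<j$ and vertices $u,u'$. They are at most $j-i$ places apart on the path, so it suffices to prove $c(u,u')\le256\Lambda^2\rho/(j-i)$.

Suppose first that $J_\ell(i)$ and $J_\ell(j)$ are equal or adjacent at every level. Then $j-i<2M_h<16\Lambda$, and (i) gives $c(u,u')\le(j-i)\rho\le256\Lambda^2\rho/(j-i)$.

Otherwise, let $\ell\ge1$ be the first level at which this fails. Both indices lie in the union of two equal or adjacent intervals of level $\ell-1$, so $j-i<2M_{\ell-1}$. Walk from $u$ to $u'$ through the hubs of all visible intervals from $J_\ell(i)^+$ to $J_\ell(j)^-$. Candidate sets are nested, so by \eqref{eq:cand} the first and last steps cost at most $2\theta_\ell$ each. Every other step costs at most $3\theta_\ell$. There are at most $2M_{\ell-1}/M_\ell$ steps, and therefore
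\[
 c(u,u')\le\frac{6M_{\ell-1}\theta_\ell}{M_\ell}=\frac{24\Lambda^2\rho}{M_{\ell-1}}\le\frac{48\Lambda^2\rho}{j-i}.\qedhere
\]
\end{proof}

The next proposition contains the telescoping argument.

\begin{proposition}\label{prop:complete}
If $S$ contains a $\rho$-regular block $z_0\prec\dots\prec z_{m-1}$, then Algorithm~\ref{alg:search} returns at least $m/2$ vertices with probability at least $1/2$.
\end{proposition}

\begin{proof}
We construct a schedule, and hubs for all of its intervals, one level at a time. Level $\ell$ will depend only on $\pi_1,\dots,\pi_\ell$. We maintain the invariant that $z_i\in S(J)$ whenever $i\in J$. Suppose that the levels up to $\ell-1$ are complete and $M_{\ell-1}\ge8\Lambda$.

\emph{Pools.} Let $M=M_{\ell-1}/8^j$ with $0\le j\le q$, so that $M\ge8$. Put $\theta(M)=4\Lambda^2\rho M/M_{\ell-1}^2$. Since $M\ge M_{\ell-1}/\Lambda$, we have $\theta(M)\ge4\rho/M$. Regularity therefore gives
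\begin{equation}\label{eq:far}
 c(z_y,z_{y'})\le\theta(M)\qquad\text{whenever }y'-y\ge M/4.
\end{equation}
Cut the index set into intervals of length $M$. For such an interval $J=[x,x+M)$, let $\hat J$ be the level-$(\ell-1)$ interval containing it, and define its \emph{pool}
\[
 P(J)=\{v\in S(\hat J):\ c(z_{x+M/4},v)\le\theta(M),\ \ c(v,z_{x+3M/4})\le\theta(M)\}.
\]
By \eqref{eq:far} and the invariant, $z_{x+M/2}\in P(J)$. Also by \eqref{eq:far}, every $w\in P(J)$ satisfies
\begin{equation}\label{eq:pool}
 c(z_y,w)\le2\theta(M)\ \text{ for }y\le x,\qquad c(w,z_y)\le2\theta(M)\ \text{ for }y\ge x+M.
\end{equation}

\emph{Choice of scale.} Let $G(M)\in[0,\log n]$ be the average of $\log(|S(\hat J)|/|P(J)|)$ over the intervals of length $M$. There is some $j\in\{1,\dots,q\}$ for which $M=M_{\ell-1}/8^j$ satisfies
\begin{equation}\label{eq:scale}
 G(M)\le K\cdot G(8M)+1.
\end{equation}
Indeed, otherwise induction gives $G(M_{\ell-1}/8^j)>K^{j-1}$ for all these $j$, which is impossible for $j=q$. Take the least such $j$ and set $M_\ell=M$. Then $\theta_\ell=\theta(M)$. Write $G_\ell=G(M)$.

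\emph{Choice of hubs.} For each level-$\ell$ interval $J$, let $w(J)$ be the first element of $P(J)$ in $\pi_\ell$. Applying \eqref{eq:pool} to $J^-$ and $J^+$ shows that the invariant is preserved. If $J$ lies to the left of $J'=[x',x'+M)$, then
\begin{equation}\label{eq:hubs}
 c(w(J),w(J'))\le c(w(J),z_{x'+M/4})+c(z_{x'+M/4},w(J'))\le3\theta_\ell.
\end{equation}
The scale and the pools do not depend on $\pi_\ell$. Given the earlier levels, the rank of $w(J)$ in $S(\hat J)$ thus has expectation
\[
 \frac{|S(\hat J)|+1}{|P(J)|+1}\le\frac{|S(\hat J)|}{|P(J)|}.
\]
By Jensen's inequality, the average logarithm of the ranks on level $\ell$ has conditional expectation at most $G_\ell$.

\emph{Small pools force small candidate sets.} Let $I=[x,x+8M)$ be one of the intervals of length $8M$. Let $J$ be one of its two middle eighths, $[x+3M,x+4M)$ or $[x+4M,x+5M)$. Then $J^-$ and $J^+$ lie in $[x+2M,x+6M)$. For $v\in S(J)$, inequalities \eqref{eq:pool} and \eqref{eq:cand} give
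\[
 c(z_{x+2M},v)\le c(z_{x+2M},w(J^-))+c(w(J^-),v)\le4\theta(M)\le\theta(8M).
\]
In the same way, $c(v,z_{x+6M})\le\theta(8M)$. As $\hat I=\hat J$, we conclude that $S(J)\subseteq P(I)$.

Let $\Phi_\ell\in[0,\log n]$ be the average of $\log|S(J)|$ over the level-$\ell$ intervals. The middle eighths make up a quarter of each $I$, and every other interval satisfies $S(J)\subseteq S(\hat J)$. Hence $\Phi_{\ell-1}-\Phi_\ell\ge G(8M)/4$. With \eqref{eq:scale}, this gives $G_\ell\le4K(\Phi_{\ell-1}-\Phi_\ell)+1$. So, for every outcome of the permutations,
\[
 \sum_{\ell=1}^hG_\ell\le4K\log n+h\le5K\log n.
\]

\emph{Most labels are short.} Let $\sigma_i$ be the label for $i$ that records the ranks of our hubs. A uniformly random index sees a given level-$\ell$ interval with probability at most $5M_\ell/m$. Over the choice of $i$ and of the permutations, the logarithm of the product of the ranks in $\sigma_i$ therefore has expectation at most $5\,\E[\sum_\ell G_\ell]\le25K\log n$. By Markov's inequality, the expected fraction of indices whose label is not short is at most $1/4$. Hence, with probability at least $1/2$, at least $m/2$ of the labels are short.

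The corresponding triples $(i,z_i,\sigma_i)$ are nodes of the search graph by the invariant. They form a path by regularity and \eqref{eq:hubs}. The algorithm tries every schedule, including ours.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:block}
There is a number $\beta=O(\log^{3+\eps}n)$ and a randomized polynomial-time algorithm with the following guarantee. Given $S\subseteq V$, an integer $2\le s\le n$ and a number $Z>0$, it either fails or returns a block $B$ in $S$ with $|B|\ge s/32$ and $\Gamma(B)\le\beta Z$. If $S$ contains a block of $s$ vertices with pair cost at most $Z$, then it succeeds with probability at least $1/4$.
\end{theorem}

\begin{proof}
Let $\gamma=O(\log^2n)$ be twice the factor in Lemma~\ref{lem:order}, and draw $\prec$ as in that lemma. Let $m$ be the largest power of eight that is at most $s/2$, and put $\rho=8\gamma Z/s$. Run Algorithm~\ref{alg:search}, and fail unless it returns at least $m/2>s/32$ vertices. The running time is polynomial by Proposition~\ref{prop:time}. By Proposition~\ref{prop:sound}, a returned block has pair cost at most $256\Lambda^2\rho mH_m\le1024\Lambda^2\gamma H_nZ$. This defines $\beta$.

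Now suppose that the promised block exists. With probability at least $1/2$, its pair cost after sorting by $\prec$ is at most $\gamma Z$. Let $(u_1,\dots,u_s)$ be the sorted block, and put
\[
 d_i=\sum_{j<i}c(u_j,u_i)+\sum_{j>i}c(u_i,u_j).
\]
Then $\sum_id_i\le2\gamma Z$, so at least $s/2$ indices have $d_i\le\rho/2$. As in Lemma~\ref{lem:load}(b), we have $c(u_i,u_j)\le(d_i+d_j)/(j-i)$ for $i<j$. Any $m$ of these indices therefore give a $\rho$-regular increasing block, and Proposition~\ref{prop:complete} applies.
\end{proof}

\section{Applying the Reduction Lemma in Polynomial Time}\label{sec:partition}

We now prove Theorem~\ref{thm:main}. Fix a class $U=U_k$. Our goal is a tour on $U$ of expected cost $O(\beta\log n)\cdot\OPT$.

\subsection{Preprocessing}

If $|U|\le2k$, then any tour will do by Lemma~\ref{lem:small}. Otherwise, Lemma~\ref{lem:load}(a) gives $f(U)\le8k^2\,\OPT$, since every arc of a tour occurs in two loads. If $k\le16$, the algorithm of~\cite{FGM} therefore finds a tour of total length $O(\log n)\cdot\OPT$. From now on, assume that $|U|>2k$ and $k\ge32$, and put $s=k/16$.

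The largest distance $\Delta$ in $U$ satisfies $\Delta\le f(U)\le8n^2\,\OPT$, and we may assume that $\Delta>0$. Add $\Delta/n^3$ to every distance between distinct vertices. This preserves the triangle inequality and raises the cost of any shortcut tour by at most $8\,\OPT$. After scaling, these distances lie in $[1,2n^3]$, as Section~\ref{sec:block} requires. Until we combine the classes, $\OPT$ denotes the optimum of this modified instance on $U$.

\subsection{Partitioning Algorithm}

The algorithm repeatedly finds a closed walk that covers new vertices cheaply. Each block arc $(a,B,b)$ that it creates has a \emph{weight} $2r$ such that $c(a,v)\le r$ and $c(v,b)\le r$ for all $v\in B$. The weight of an ordinary arc is its length. The blocks on a cycle may overlap, and the next lemma repairs this.

\begin{lemma}\label{lem:uncross}
Given a cycle of block arcs with mean weight $\omega$, one can efficiently find a closed walk that consists of ordinary arcs and some number $j\ge1$ of the given block arcs, such that these $j$ blocks are disjoint and the total weight is at most $9\omega j$.
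\end{lemma}

\begin{proof}
Let the cycle have $t$ arcs. We maintain a collection of closed walks, starting with the cycle. Suppose that one walk contains block arcs $(a,B,b)$ and $(a',B',b')$ that are not cyclically consecutive among its block arcs, and that $v\in B\cap B'$. Replace the two arcs by the paths $a\to v\to b'$ and $a'\to v\to b$. This does not increase the total weight. It splits the walk into two closed walks, each of which still has a block arc.

Repeat this as long as possible, say $x$ times. There are then $x+1$ walks and $t-2x\ge x+1$ block arcs, so at least $t/3$ block arcs survive. Hence some walk has weight at most $3\omega$ per block arc. On this walk, only cyclically consecutive blocks can intersect. Keep at least a third of its block arcs, no two of them consecutive, and turn the others into ordinary arcs.
\end{proof}

\begin{algorithm}[htbp]
\caption{Partitioning Algorithm for the Class $U_k$}\label{alg:partition}
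\begin{algorithmic}[1]
\STATE $W:=U$
\WHILE{$|W|>2k$}
\STATE start with an empty digraph on $U$, allowing loops and parallel arcs
\FOR{all $a,b\in U$ and all powers of two $r\in[1,384n^3]$}
\STATE run the search of Theorem~\ref{thm:block} $\Theta(\log n)$ times with size $s$, bound $Z=rk^2$ and set $S=\{v\in W:c(a,v)\le r,\ c(v,b)\le r\}$
\STATE if some run returns a block $B$, add the arc $(a,B,b)$ with weight $2r$
\ENDFOR
\STATE find a cycle of minimum mean weight; if there is no cycle, abort and use any tour
\STATE apply Lemma~\ref{lem:uncross}, store the resulting walk, and remove its blocks from $W$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:greedy}
With probability at least $1-|U|/n^4$, Algorithm~\ref{alg:partition} does not abort and the stored walks have total weight $O(\log n)\cdot\OPT$.
\end{proposition}

\begin{proof}
Consider an iteration and let $N=|W|$. Shortcut an optimal tour to $W$, and define loads as in Lemma~\ref{lem:load}. Cut this tour into $t\ge N/(4s)>8$ consecutive segments, each with between $2s$ and $4s$ vertices. Number the segments modulo $t$, and let $L_x$ be the average load in segment $x$. By Lemma~\ref{lem:load}(a),
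\[
 \sum_xL_x\le\frac{16k^2\,\OPT}{2s}=128k\,\OPT.
\]
In segment $x$, choose a vertex $a_x$ of load at most $L_x$. Also choose a block $B_x$, in tour order, of $s$ vertices of load at most $2L_x$. Let $r_x$ be the least power of two that is at least $(L_{x-2}+L_x+L_{x+2})/s$. Loads lie in $[2k,4kn^3]$, so $r_x\in[1,384n^3]$.

Each $v\in B_x$ comes between $2s$ and $12s\le k$ positions after $a_{x-2}$, and between $2s$ and $12s$ positions before $a_{x+2}$. Lemma~\ref{lem:load}(b) gives $c(a_{x-2},v)\le r_x$ and $c(v,a_{x+2})\le r_x$. Moreover, $\Gamma(B_x)\le2sL_x\le r_xk^2$. With enough repetitions, the search for $(a_{x-2},a_{x+2},r_x)$ therefore succeeds with probability at least $1-n^{-5}$. There are at most $|U|$ iterations and at most $n$ segments in each. So all these searches succeed with the stated probability.

In that case, the $t$ arcs from $a_{x-2}$ to $a_{x+2}$ form a union of cycles of total weight $2\sum_xr_x=O(\OPT)$. The minimum mean weight is thus $O(\OPT/t)=O(s\,\OPT/N)$. Every block has at least $s/32$ vertices, so by Lemma~\ref{lem:uncross} the stored walk has weight $O(\OPT/N)$ per removed vertex. Summing over the iterations gives $O(H_n)\cdot\OPT$.
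\end{proof}

It remains to join the stored walks. Fix one block of each walk. Independently pick a uniformly random vertex from each of these blocks, and let $R$ be the set of picked vertices.

\begin{proposition}\label{prop:connect}
For any outcome of Algorithm~\ref{alg:partition}, we have $\E[f(R)]=O(\OPT)$.
\end{proposition}

\begin{proof}
Cut an optimal a priori tour on $U$ into segments of between $2s$ and $4s$ vertices. Independently pick one more uniformly random vertex from each segment, and shortcut the tour to all picked vertices. The resulting cycle has length at least $f(R)$, and each of its arcs spans fewer than $8s\le k$ positions.

The blocks are disjoint, and each block or segment picks only one vertex. Hence two given vertices are both picked with probability at most $(32/s+1/(2s))^2=O(k^{-2})$. The claim follows from Lemma~\ref{lem:load}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
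Run Algorithm~\ref{alg:partition} on every class that the preprocessing does not already handle. With probability at least $1-n^{-3}\ge7/8$, the conclusion of Proposition~\ref{prop:greedy} holds for all these classes. Assume that it does, and consider one class.

For each stored walk, add a copy that uses only ordinary arcs and passes through its vertex of $R$. The length of the copy is at most the weight of the original. Add also a cycle through $R$ of length $O(\log n)\cdot f(R)$, using~\cite{FGM}. The union of all these closed walks is connected and Eulerian. An Euler tour of it is a plan $P$ for $U\setminus W$, where $W$ is the final leftover set.

By Propositions~\ref{prop:greedy} and~\ref{prop:connect}, we have $\E[\len(P)]=O(\log n)\cdot\OPT$. A block on an arc of weight $2r$ has pair cost at most $\beta rk^2$, so
\[
 k^{-2}\sum_B\Gamma(B)=O(\beta\log n)\cdot\OPT.
\]
The Reduction Lemma gives a tour on $U\setminus W$ whose expected cost, averaged over $R$, is $O(\beta\log n)\cdot\OPT$. The set $W$ has total probability at most $2$ and is handled by Lemma~\ref{lem:small}.

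Finally, concatenate the $O(\log n)$ tours by Lemma~\ref{lem:concat}. Averaged over the sets $R$, the expected cost is $O(\beta\log^2n)\cdot\OPT=O(\log^{5+\eps}n)\cdot\OPT$. By Markov's inequality, it exceeds four times this bound with probability at most $1/4$.
\end{proof}

\section{The Adaptivity Gap}

In this section we prove the two bounds of Theorem~\ref{thm:gap}.

\subsection{An $O(n^{1/3}\log^{2/3}n)$ Upper Bound}\label{sec:gapupper}

Put $\lambda=8\lceil\ln n\rceil$. We first cover a constant fraction of any large subset of a class.

\begin{proposition}\label{prop:fraction}
Let $W\subseteq U_k$ have $N\ge16\lambda k$ vertices. Then some subset of at least $N/32$ vertices of $W$ has a tour of expected cost
\[
 O\bigl(\min\{\lambda k,\sqrt{N\lambda/k}\}\bigr)\cdot\POST.
\]
\end{proposition}

\begin{proof}
A \emph{corridor} is a nonempty set of the form $\{v\in W:c(a,v)+c(v,a')\le r\}$ with $a,a'\in W$ and $r\ge0$. There are at most $n^3$ corridors. Put $b=\lambda k/4$, and let $X$ contain each vertex of $W$ independently with probability $1/(2k)$. Consider three events.
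\begin{enumerate}
\item[(1)] $f(X)\le4\,\POST$.
\item[(2)] $|X|\ge N/(4k)$.
\item[(3)] For every $j\ge1$, every union of $j$ corridors that contains at least $j\lambda$ vertices of $X$ has size at least $jb$.
\end{enumerate}
The first event fails with probability at most $1/4$ by Markov's inequality. The second fails with probability at most $1/16$ by Chebyshev's inequality, since $\E|X|\ge64$. For the third, a fixed set of fewer than $jb$ vertices contains at least $j\lambda$ vertices of $X$ with probability at most
\[
 \binom{jb}{j\lambda}(2k)^{-j\lambda}\le(e/8)^{j\lambda}\le n^{-8j}.
\]
So (3) fails with probability at most $\sum_{j\ge1}n^{-5j}\le1/31$. We can therefore fix a set $X$ with all three properties.

Cut a shortest cycle through $X$ into $t=\lfloor N/(4k\lambda)\rfloor\ge4$ consecutive segments, each with at least $\lambda$ vertices. Let $a_x$ be the first vertex of segment $x$, and let $r_x$ be the length of the cycle from $a_x$ to $a_{x+1}$. The corridor
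\[
 I_x=\{v\in W:c(a_x,v)+c(v,a_{x+1})\le r_x\}
\]
contains segment $x$. By (3), any $j$ of these corridors together have at least $jb$ vertices. Hall's theorem gives disjoint sets $D_x\subseteq I_x$ of size $b$. Their union has $tb\ge N/32$ vertices.

Let $Q=\min\{b,\lceil\sqrt{N\lambda/k}\rceil\}$. Split each $D_x$ into $Q$ blocks of nearly equal size, ordered arbitrarily. Our plan goes $Q$ times around the cycle $a_1,\dots,a_t$, and in each round it uses a new block of $D_x$ between $a_x$ and $a_{x+1}$. Its length is at most $2Qf(X)$.

If $Q=b$, the blocks are singletons and have pair cost zero. Otherwise, note that any $u,v\in I_x$ satisfy
\[
 c(u,v)\le c(u,a_{x+1})+c(a_{x+1},a_x)+c(a_x,v)\le3f(X).
\]
There are $tQ$ blocks, each with at most $2b/Q$ vertices. Hence
\[
 k^{-2}\sum_B\Gamma(B)\le\frac{6tb^2}{k^2Q}\,f(X)\le\frac{N\lambda}{kQ}\,f(X)\le Qf(X).
\]
In both cases, the Reduction Lemma gives a tour of expected cost at most $3Qf(X)\le12Q\,\POST$.
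\end{proof}

\begin{theorem}\label{thm:upper}
Every instance satisfies $\OPT=O(n^{1/3}\log^{2/3}n)\cdot\POST$.
\end{theorem}

\begin{proof}
In each class $U_k$, apply Proposition~\ref{prop:fraction} repeatedly until fewer than $16\lambda k$ vertices remain. After $j$ applications, at most $N_j=(31/32)^jn$ vertices of the class remain. The terms $\min\{\lambda k,\sqrt{N_j\lambda/k}\}$ decrease geometrically on both sides of $k=(N_j/\lambda)^{1/3}$. Their sum over all powers of two $k$ is thus $O(\lambda^{2/3}N_j^{1/3})$. Summing over $j$, the tours obtained have total expected cost $O(\lambda^{2/3}n^{1/3})\cdot\POST$.

The $O(\log n)$ leftover sets, including the vertices in no class, cost $O(\log^3n)\cdot\POST$ in total by Lemma~\ref{lem:small}. There are $O(\log^2n)$ tours, so concatenating them adds $O(\log^2n)\cdot\POST$ by Lemma~\ref{lem:concat}.
\end{proof}

\subsection{An $\Omega((n/\log n)^{1/3})$ Instance}

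\begin{proposition}\label{prop:lower}
For every sufficiently large $n$, there is an instance with $\OPT/\POST=\Omega((n/\log n)^{1/3})$.
\end{proposition}

\begin{proof}
Let $k$ be a positive multiple of $4$ and put $\tau=\lceil\log k\rceil$. Take $k^2$ ordered layers of $2k\tau$ vertices each, and give every vertex probability $1/(2k)$. For $u\ne v$, let $c(u,v)=0$ if the layer of $u$ strictly precedes that of $v$, and let $c(u,v)=1$ otherwise. Having distance zero is a transitive relation, so the triangle inequality holds.

Let $Y$ be the largest number of active vertices in one layer. The active vertices can be visited in $Y$ sweeps through the layers, so $f(A)\le Y$. By Jensen's inequality,
\[
 2^{\E[Y]}\le\E[2^Y]\le k^2\Bigl(1+\frac1{2k}\Bigr)^{2k\tau}\le k^2e^\tau.
\]
Hence $\POST\le4\tau$.

Now fix any tour $T$ and define loads as in Lemma~\ref{lem:load}. Cut $T$ into $k\tau$ stretches of $2k^2$ consecutive vertices. We claim that every stretch has total load at least $k^2/32$.

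Suppose that some stretch has less. Loads are integers, so more than $k^2$ of its vertices have load zero. Two of them, $v_x$ and $v_y$ with $x<y$, lie in the same layer. Then $c(v_x,v_y)=1$, and since their loads are zero, $y-x>k$.

Cut the stretch into pieces of $k/4$ vertices. Each piece contains a vertex of load less than $k/8$. Mark one such vertex in every second piece. Successive marked vertices are between $k/4$ and $k$ positions apart. By Lemma~\ref{lem:load}(b), the distance from each marked vertex to the next is less than $1$, and so it is zero.

Any $k$ consecutive positions of the stretch contain a marked vertex. Thus there are marked vertices strictly between $v_x$ and $v_y$. The first of them is within $k$ positions of $v_x$, and the last is within $k$ positions of $v_y$. Since $v_x$ and $v_y$ have load zero, we obtain a path of length zero from $v_x$ to $v_y$. This contradicts $c(v_x,v_y)=1$ and proves the claim.

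Lemma~\ref{lem:load}(a) now gives $16k^2\,\E[T(A)]\ge k^3\tau/32$. Therefore $\OPT\ge k\tau/512$ and $\OPT/\POST\ge k/2048$. The instance has $2k^3\lceil\log k\rceil$ vertices. Given $n$, take the largest $k$ for which this number is at most $n$, and pad the first layer with vertices of probability zero. Then $k=\Theta((n/\log n)^{1/3})$.
\end{proof}

Theorem~\ref{thm:upper} and Proposition~\ref{prop:lower} together prove Theorem~\ref{thm:gap}.

\end{document}
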